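\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dto}{\rightsquigarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
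\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\No}{\mathrm{N}}
\newcommand{\slb}{\mathrm{sl}}
\newcommand{\djb}{\mathrm{dj}}

\begin{document}

\title[An elementary proof for an estimator of the extremal index]{An elementary proof of asymptotic normality for a pseudo maximum likelihood estimator of the extremal index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The extremal index measures how strongly the large values of a stationary time series cluster. Berghaus and B\"ucher proved that a rank-based estimator of this index is asymptotically normal, for disjoint and for sliding blocks. We give a short proof of their theorem, including the variance formulas, which treats the two block schemes together. It uses no functional limit theorem and no coupling: the effect of the ranks is controlled by monotonicity and the Cauchy--Schwarz inequality on a fine grid. Several of the original assumptions turn out to be unnecessary.
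\end{abstract}

\maketitle

\section{Introduction}

Large values of a stationary time series tend to arrive in groups. The extremal index $\theta$ quantifies this tendency; see \cite{Lea83} and \cite{HsiHusLea88} for the probabilistic background. Blocks estimators of $\theta$, such as those in \cite{Rob09} and \cite{RobSegFer09}, compare block maxima with a high threshold. \cite{Nor15} dispensed with the threshold by fitting an exponential distribution to rank-transformed block maxima. The limit distribution of his estimator, and of a close variant, was found by \cite{BerBuc18}. We refer to that paper as BB and use the numbering of its arXiv version. Our purpose is to give a simpler proof of its main result, Theorem~3.2.

The estimators are defined as follows. Let $(X_s)_s$ be a strictly stationary real sequence with continuous marginal distribution function $F$. Put $U_s=F(X_s)$ and $Z_{1:m}=m\{1-\max(U_1,\dots,U_m)\}$. The sequence has extremal index $\theta\in(0,1]$ precisely when
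\begin{equation}\label{eq:exp}
\lim_{m\to\infty}\Prob(Z_{1:m}\ge x)=e^{-\theta x},\qquad x\ge0.
\end{equation}
Given $X_1,\dots,X_n$, with empirical distribution function $\hat F_n$, choose a block length $b=b_n$ and set $k=k_n=\ip{n/b}$. For the block starting at time $t$, let
\[
M_t=\max(X_t,\dots,X_{t+b-1}),\qquad Z_t=b\{1-F(M_t)\},\qquad \hat Z_t=b\{1-\hat F_n(M_t)\}.
\]
The starting points of the disjoint and of the sliding blocks form the sets
\[
\Tc^{\djb}=\{1,b+1,\dots,(k-1)b+1\},\qquad \Tc^{\slb}=\{1,2,\dots,n-b+1\}.
\]
Let $\Tc$ be either set. In view of \eqref{eq:exp}, one treats $(\hat Z_t)_{t\in\Tc}$ as an exponential sample and maximizes the likelihood, which gives
\[
\hat\theta_n=1/\hat T_n,\qquad \hat T_n=\frac1{|\Tc|}\sum_{t\in\Tc}\hat Z_t .
\]
We add the superscript $\djb$ or $\slb$ only where the scheme matters. Apart from a bias correction, Northrop's estimator $\hat\theta_n^{\No}$ is obtained by using $\hat Y_t=-b\log\hat F_n(M_t)$ in place of $\hat Z_t$.

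The difficulty is that $\hat F_n$ is evaluated at points computed from the same data, and that the resulting error contributes to the limit. BB write this error as the integral of the tail empirical process against the empirical distribution of the $Z_t$. On compact sets they apply an extension of the functional central limit theorem of \citet[Theorem~4.1]{Rob09}. They bound the rest of the integral by repeated use of the coupling of \cite{Bra83}. Sliding blocks require a second central limit theorem and a second covariance calculation, and the variance is identified with the help of a theorem of \cite{Seg05}. Remark~3.5 in BB sketches another route for disjoint blocks, which also rests on Robert's functional limit theory. \cite{BucJen20} extend the theorem to a family of moment estimators, again by empirical process methods. The limit theorems of \cite{BucSta24} for U-statistics are related, but their kernels depend on the block maxima alone, whereas a rank involves all observations.

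The proof given here differs in three respects. First and foremost, a single $L_1$ estimate (Lemma~\ref{lem:grid}) replaces both the functional limit theorem and the coupling. It reduces either estimator to a sum of real random variables, to which one scalar central limit theorem applies. Second, stationarity shows without calculation that the cross term in the variance is the same for the two schemes; this replaces Lemmas~B.1 and~B.3 in BB. Third, the remaining covariances are read off a generating function, so that Segers' theorem is not needed. Beyond textbook probability, the only tool is the covariance inequality \eqref{eq:cov} for bounded variables.

Several ingredients are borrowed. The identity \eqref{eq:central}, the form of the linear expansion and the evaluation of the variance integrals, including the one for overlapping maxima, follow BB (Remark~3.4, Section~4, Lemmas~9.6 and~B.2). Remainders of the type in Lemma~\ref{lem:grid} are familiar from the theory of rank statistics \citep{CheSav58}. Trapping an empirical process between its values on a grid is a classical device \citep{Bah66,Bil68}, and so is bounding the $L_1$ error of a histogram cell by cell \citep{DevGyo85}. The central limit theorem is proved by Bernstein's blocking method.

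Section~\ref{sec:pre} lists the assumptions. Section~\ref{sec:main} states the results and derives the main theorem from the lemmas collected in Section~\ref{sec:lemmas}. Those are proved in Appendix~\ref{sec:proofs}, and Appendix~\ref{sec:nor} deals with Northrop's estimator.

\section{Mathematical preliminaries}\label{sec:pre}

We may assume that the time series is indexed by $\Z$. For sigma-fields $\Fc_1,\Fc_2$, let $\alpha(\Fc_1,\Fc_2)$ be the supremum of $|\Prob(A\cap B)-\Prob(A)\Prob(B)|$ over $A\in\Fc_1$ and $B\in\Fc_2$. If $Y_i$ is real, bounded and $\Fc_i$-measurable, then \citep{Ibr62}
\begin{equation}\label{eq:cov}
|\Cov(Y_1,Y_2)|\le4\,\alpha(\Fc_1,\Fc_2)\,\|Y_1\|_\infty\|Y_2\|_\infty .
\end{equation}
Mixing is required of the upper tail only. For $c\in(0,1)$, let $\Bc^c_{i:j}$ be generated by the variables $U_s\ind(U_s>1-c)$ with $i\le s\le j$, and put $\alpha_c(\ell)=\sup_{j\in\N}\alpha(\Bc^c_{1:j},\Bc^c_{j+\ell:\infty})$.

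Write $[m]=\{1,\dots,m\}$, and count the exceedances in a finite set $I\subset\Z$ by
\[
N_I^{(m)}(x)=\sum_{s\in I}\ind(U_s>1-x/m),\qquad x\ge0 .
\]
Finally, let $\alpha_{m,\ell}(x,y)=\max_{1\le j\le m-\ell}\alpha(\Fc_{1:j},\Fc_{j+\ell:m})$, where $\Fc_{i:j}$ is generated by the events $\{U_s>1-x/m\}$ and $\{U_s>1-y/m\}$ with $i\le s\le j$.

\begin{condition}\label{cond}~
\begin{enumerate}[(i)]
\item\label{it:cluster} \textbf{Extremal index and cluster sizes.} Relation \eqref{eq:exp} holds with $\theta\in(0,1]$. There are probability measures $\pi_2^{(\sigma)}$, $0<\sigma<1$, on $\{(i,j)\in\Z^2:i\ge j\ge0,\ i\ge1\}$ with the following property. For all $x>y>0$ there are positive integers $q_m=o(m)$ and $\ell_m=o(q_m)$ such that $(m/q_m)\alpha_{m,\ell_m}(x,y)\to0$ and, for all $(i,j)$,
\[
\Prob\big\{N^{(m)}_{[q_m]}(x)=i,\ N^{(m)}_{[q_m]}(y)=j\ \big|\ N^{(m)}_{[q_m]}(x)>0\big\}\to\pi_2^{(y/x)}(i,j).
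\]
\item\label{it:mom} \textbf{Moments.} For some $p>2$, the sequences $N^{(m)}_{[m]}(1)$ and $Z_{1:m}$ are bounded in $L_p$.
\item\label{it:mix} \textbf{Mixing and block size.} For some $c\in(0,1)$ we have $\alpha_c(\ell)=O(\ell^{-3})$. Moreover, $k\to\infty$ and $k=o(b^2)$.
\item\label{it:bias} \textbf{Bias.} $\Exp Z_{1:b}=\theta^{-1}+o(k^{-1/2})$.
\end{enumerate}
\end{condition}

These assumptions follow from Condition~2.1 in BB, where $k\to\infty$ is understood. Our (\ref{it:cluster}), (\ref{it:mix}) and (\ref{it:bias}) are contained in their items (i), (iii) and (vii). Our (\ref{it:mom}), with $p=2+\delta$, consists of their item (vi) and the case $x_1=1$, $x_2=0$ of their item (ii). We do not use their bound on general increments of the counts, their variance bound (iv), their assumption (v) on the smallest block maximum, their small-block sequence or their additional hypothesis (2.2). Their mixing exponent, which exceeds $3(2+\delta)/\delta$, is lowered to $3$.

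Let $(\zeta_1^{(\sigma)},\zeta_2^{(\sigma)})\sim\pi_2^{(\sigma)}$. The cluster sizes enter only through the known compound Poisson limit (\citealp{Per94}, Theorem~2.5; \citealp{Rob09}, Section~3): for $x>y=\sigma x>0$ and $u,v\in[0,1]$, with $0^0=1$,
\begin{equation}\label{eq:pgf}
\Exp\Big[u^{N^{(m)}_{[m]}(x)}v^{N^{(m)}_{[m]}(y)}\Big]\to
\Phi(u,v):=\exp\Big\{-\theta x\Big(1-\Exp\big[u^{\zeta_1^{(\sigma)}}v^{\zeta_2^{(\sigma)}}\big]\Big)\Big\}.
\end{equation}

\begin{remark}[The standard proof of \eqref{eq:pgf}]
Cut $[m]$ into $r=\ip{m/q_m}$ blocks of length $q_m$ and a remainder. Delete the remainder and the last $\ell_m$ indices of every block, factorize the expectation by \eqref{eq:cov}, and restore the $\ell_m$ indices in each factor. The total error is at most $(2r\ell_m+q_m)x/m+4r\alpha_{m,\ell_m}(x,y)\to0$. So the left side of \eqref{eq:pgf} equals $\{1-\rho_m(1-\psi_m(u,v))\}^r+o(1)$, where $\rho_m\le q_mx/m$ is the probability of the conditioning event in Condition~\ref{cond}(\ref{it:cluster}) and $\psi_m$ is the generating function of the conditional law. Taking $u=0$ and using \eqref{eq:exp} gives $r\rho_m\to\theta x$, and \eqref{eq:pgf} follows.
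\end{remark}

\section{Main results}\label{sec:main}

The next two theorems are Theorems~3.1 and~3.2 of BB, under the weaker assumptions above. The first one, proved in Appendix~\ref{sec:nor}, serves only to transfer the second to Northrop's estimator.

\begin{theorem}\label{theo:nor}
Under Condition~\ref{cond}, $\sqrt k(\hat\theta_n^{\No}-\hat\theta_n)=o_\Prob(1)$ for both block schemes.
\end{theorem}

\begin{theorem}\label{theo:main}
Under Condition~\ref{cond},
\[
\sqrt k(\hat\theta_n^{\djb}-\theta)\dto\Nc(0,\theta^4\sigma^2_{\djb}),\qquad
\sqrt k(\hat\theta_n^{\slb}-\theta)\dto\Nc(0,\theta^4\sigma^2_{\slb}),
\]
where
\begin{align*}
\sigma^2_{\djb}&=4\int_0^1\frac{\Exp[\zeta_1^{(\sigma)}\zeta_2^{(\sigma)}]}{(1+\sigma)^3}\diff\sigma
+\frac4\theta\int_0^1\frac{\Exp[\zeta_1^{(\sigma)}\ind(\zeta_2^{(\sigma)}=0)]}{(1+\sigma)^3}\diff\sigma-\frac1{\theta^2},\\
\sigma^2_{\slb}&=\sigma^2_{\djb}-\frac{3-4\log2}{\theta^2}.
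\end{align*}
\end{theorem}

The sample size enters the proofs only through $kb\le n<(k+1)b$. It is therefore immaterial whether an incomplete last block is kept or discarded.

Let $I_i=\{(i-1)b+1,\dots,ib\}$ for $i\in\Z$, abbreviate $N_I=N_I^{(b)}$ and $N_i=N_{I_i}$, and put
\[
\hat G_n(x)=\frac bn N_{[n]}(x),\qquad e_n(x)=\sqrt k\{\hat G_n(x)-x\}.
\]
The function $\hat G_n$ is nondecreasing, and $\Exp\hat G_n(x)=x\wedge b$. Let $\hat H_n$ be the empirical measure of $(Z_t)_{t\in\Tc}$, let $H_n$ be the law of $Z_1=Z_{1:b}$, and let $H$ be the exponential law with mean $\theta^{-1}$. Almost surely, no $U_s$ is among the countably many values that $F$ takes more than once, and then $X_s>X_t$ if and only if $U_s>U_t$. Hence $\hat Z_t=\hat G_n(Z_t)$, so that
\begin{equation}\label{eq:central}
\sqrt k(\hat T_n-\theta^{-1})=\frac{\sqrt k}{|\Tc|}\sum_{t\in\Tc}(Z_t-\theta^{-1})+\int e_n\diff\hat H_n .
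\end{equation}

\begin{remark}[Idea of the proof]
The task is to replace $\hat H_n$ in \eqref{eq:central} by its mean $H_n$. Take a grid of mesh $h$. By monotonicity, rounding the argument of $e_n$ to the grid costs about $h\sqrt k$. On the grid, $\hat H_n$ becomes a histogram, whose total variation distance from its mean is about $(kh)^{-1/2}$. Both errors are small if $k^{-1}\ll h\ll k^{-1/2}$. In each cell the Cauchy--Schwarz inequality separates $e_n$ from $\hat H_n$, so their joint distribution is never needed. The sum over the cells can be controlled with $p>2$ moments of $Z_1$ because $\Var e_n(x)$ grows at most linearly in $x$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Put $L=\sqrt k$ and $\bar Z_t=Z_t\wedge L$. For $i\in\Z$, define $W_i=A_i+B_i$, where
\[
A_i=\int_0^LN_i(x)\diff H(x),\qquad B_i^{\djb}=\bar Z_{(i-1)b+1},\qquad B_i^{\slb}=\frac1b\sum_{t\in I_i}\bar Z_t .
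\]
For either scheme, Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:lin}
\sqrt k(\hat T_n-\theta^{-1})=\frac1{\sqrt k}\sum_{i=1}^k(W_i-\Exp W_i)+o_\Prob(1).
\end{equation}
By Lemma~\ref{lem:var}, the long-run variance $\sigma_n^2=\sum_{i\in\Z}\Cov(W_1,W_i)$ tends to $\sigma^2_{\djb}$ or $\sigma^2_{\slb}$, according to the scheme. By Lemma~\ref{lem:clt}, the right side of \eqref{eq:lin} converges weakly to the centered normal law with this variance. It remains to apply the delta method to $x\mapsto1/x$ at $\theta^{-1}$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:lemmas}

Condition~\ref{cond} is in force from now on. The letter $C$ denotes constants that depend only on $p$, $c$ and the law of the time series. As $L=o(b)$, we may take $n$ so large that $k\ge2$ and $1+L\le cb$. For $x\le L$, the count $N_{\{i,\dots,j\}}(x)$ is then $\Bc^c_{i:j}$-measurable. We will often use that
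\begin{equation}\label{eq:dual}
\{Z_t\ge x\}=\{N_{\{t,\dots,t+b-1\}}(x)=0\},\qquad \Prob(Z_t\ge x)\le C(1+x)^{-p}.
\end{equation}

\begin{lemma}[Sums over blocks]\label{lem:sum}
Let $m\in\N$. For $i\in\Z$, let $Y_i$ be $\Bc^c_{(i-1)m+1:(i+1)m}$-measurable with $|Y_i|\le K$. Then, for all $i$ and all finite nonempty $S\subset\Z$,
\[
\sum_{j:|j-i|\ge3}|\Cov(Y_i,Y_j)|\le\frac{CK^2}{m^3},\qquad
\frac1{|S|}\Var\Big(\sum_{j\in S}Y_j\Big)\le5\max_{j\in S}\Exp Y_j^2+\frac{CK^2}{m^3}.
\]
\end{lemma}

\begin{lemma}[Moments of the counts]\label{lem:count}
For $0\le x\le L$,
\[
\|N_1(x)\|_p\le C(1+x),\qquad \Exp[e_n(x)^2]\le C(1+x).
\]
\end{lemma}

In particular, $\|A_i\|_p+\|B_i\|_p\le C$ by Minkowski's inequality. The sequence $(A_i,B_i)_i$ is stationary, and Lemma~\ref{lem:sum} applies to each of $(A_i)$, $(B_i)$ and $(W_i)$ with $m=b$ and $K=2b$, in which case $K^2/m^3=4/b$.

\begin{lemma}[Removing the empirical measure]\label{lem:grid}
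For both schemes,
\[
\Exp\Big|\int_{[0,L)}e_n\diff(\hat H_n-H_n)\Big|\to0 .
\]
\end{lemma}

\begin{lemma}[Linear expansion]\label{lem:lin}
Relation \eqref{eq:lin} holds for both schemes.
\end{lemma}

\begin{lemma}[Limit of the variance]\label{lem:var}
We have $\sigma_n^2\to\sigma^2_{\djb}$ for disjoint blocks and $\sigma_n^2\to\sigma^2_{\slb}$ for sliding blocks.
\end{lemma}

\begin{lemma}[Central limit theorem]\label{lem:clt}
For both schemes,
\[
k^{-1/2}\sum_{i=1}^k(W_i-\Exp W_i)\dto\Nc\big(0,\lim\nolimits_n\sigma_n^2\big).
\]
\end{lemma}

\appendix

\section{Proofs of the auxiliary lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
If $|j-i|\ge3$, then $|\Cov(Y_i,Y_j)|\le CK^2\{(|j-i|-2)m\}^{-3}$ by \eqref{eq:cov}. Summing over $j$ gives the first bound. For the second, apply the Cauchy--Schwarz inequality to the at most five remaining covariances for each $i\in S$.
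\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We adapt the block length to the level. Let $m=\ip{b/(1+x)}$, so that $m\ge b/\{2(1+x)\}$ and $x/b\le1/m$. If $I$ is an interval of at most $m$ integers, then $N_I(x)\le N_I^{(m)}(1)$, and hence $\|N_I(x)\|_p\le C$ by Condition~\ref{cond}(\ref{it:mom}). The set $[b]$ splits into at most $C(1+x)$ such intervals, which proves the first bound. The set $[n]$ splits into at most $Ck(1+x)$ consecutive intervals of length $m$, the last possibly shorter. Lemma~\ref{lem:sum} with $K=m$ gives $\Var N_{[n]}(x)\le Ck(1+x)$. The second bound follows because $b/n\le1/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Call the integral $\Delta_n$. Fix $R\in\N$, and let $h=1/(R\sqrt k)$ and $x_j=jh$. The cells $J_j=[x_{j-1},x_j)$, $1\le j\le Rk$, partition $[0,L)$. Put $\hat w_j=\hat H_n(J_j)$ and $w_j=H_n(J_j)=\Exp\hat w_j$. Since $\hat G_n$ is nondecreasing,
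\[
e_j^-:=e_n(x_{j-1})-1/R\ \le\ e_n(x)\ \le\ e_n(x_j)+1/R=:e_j^+,\qquad x\in J_j.
\]
The contribution of $J_j$ to $\Delta_n$ thus lies between $e_j^-\hat w_j-e_j^+w_j$ and $e_j^+\hat w_j-e_j^-w_j$. Consequently,
\begin{equation}\label{eq:bracket}
|\Delta_n|\le\sum_j(e_j^+-e_j^-)w_j+\sum_j(|e_j^-|+|e_j^+|)\,|\hat w_j-w_j| .
\end{equation}
The first sum has expectation at most $2/R$, because $e_n$ is centered on $[0,L]$.

For the second sum, Lemma~\ref{lem:count} gives $\|e_j^\pm\|_2\le C(1+x_j)^{1/2}$. Moreover,
\[
\hat w_j=\frac1k\sum_{i=1}^kY_i,\qquad Y_i=\frac k{|\Tc|}\sum_{t\in\Tc\cap I_i}\ind(Z_t\in J_j).
\]
In both schemes $k|\Tc\cap I_i|\le2|\Tc|$, so $0\le Y_i\le2$ and $\Exp Y_i^2\le4w_j$. By \eqref{eq:dual}, Lemma~\ref{lem:sum} applies with $m=b$ and yields $\Var\hat w_j\le C(w_j+b^{-3})/k$. Using the Cauchy--Schwarz inequality for each term of the second sum in \eqref{eq:bracket}, we get
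\[
\Exp|\Delta_n|\le\frac2R+\frac C{\sqrt k}\sum_{j=1}^{Rk}(1+x_j)^{1/2}\big(w_j^{1/2}+b^{-3/2}\big).
\]
Here $\sum_j(1+x_j)^{1/2}\le CRk^{5/4}$, and another use of Cauchy--Schwarz gives
\[
\Big\{\sum_j(1+x_j)^{1/2}w_j^{1/2}\Big\}^2
\le\sum_j(1+x_j)^pw_j\cdot\sum_j(1+x_j)^{1-p}
\le\frac{\Exp[(2+Z_1)^p]}{(p-2)h}\le CR\sqrt k .
\]
Altogether,
\[
\Exp|\Delta_n|\le2/R+CR^{1/2}k^{-1/4}+CR\,(k/b^2)^{3/4}.
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
We first check that truncation at $L$ is harmless. Let $m=\ip{b/2}\ge b/3$. Every block of length $b$ in $[n]$ contains one of the intervals $\{(j-1)m+1,\dots,jm\}$ with $j\le n/m\le Ck$. Therefore
\begin{equation}\label{eq:max}
\Prob\big(\max\nolimits_{t\in\Tc}Z_t\ge L\big)\le Ck\,\Prob(Z_{1:m}\ge L/3)\le Ck^{1-p/2}\to0 .
\end{equation}
Also, $0\le\Exp Z_1-\Exp\bar Z_1\le L^{1-p}\Exp Z_1^p=o(k^{-1/2})$. By Condition~\ref{cond}(\ref{it:bias}) and Lemma~\ref{lem:grid}, identity \eqref{eq:central} becomes
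\[
\sqrt k(\hat T_n-\theta^{-1})=\frac{\sqrt k}{|\Tc|}\sum_{t\in\Tc}(\bar Z_t-\Exp\bar Z_t)+\int_{[0,L)}e_n\diff H_n+o_\Prob(1).
\]

Next we group the terms by blocks. Let $A_i'=\int_{[0,L)}N_i\diff H_n$. Then $0\le A_i'\le b$, and $\|A_i'\|_p\le C(1+\Exp Z_1)\le C$ by Lemma~\ref{lem:count}. By Lemma~\ref{lem:sum}, the sums
\[
k^{-1/2}\sum_{i=1}^k(B_i-\Exp B_i)\qquad\text{and}\qquad k^{-1/2}\sum_{i=1}^k(A_i'-\Exp A_i')
\]
are $O_\Prob(1)$. They agree with the two terms in the preceding display up to $o_\Prob(1)$. Indeed, the only differences are the factors $kb/(n-b+1)$ (for sliding blocks) and $kb/n$, which tend to one, and the contributions of one incomplete block, whose $L_1$ norms are at most $2k^{-1/2}\Exp B_1$ and $2k^{-1/2}\Exp A_1'$.

It remains to replace $A_i'$ by $A_i$. Their difference is
\[
D_i=A_i'-A_i=\sum_{s\in I_i}f_n\{b(1-U_s)\},\qquad f_n(v)=(H_n-H)(\{x:v<x<L\}).
\]
By \eqref{eq:exp} and \eqref{eq:dual}, $f_n\to0$ pointwise and $|f_n(v)|\le C(1+v)^{-p}$. As $b(1-U_s)$ is uniform on $[0,b]$, we obtain $\Exp|D_1|\le\int_0^\infty|f_n(v)|\diff v\to0$. Together with $\|D_1\|_p\le C$, this implies $\Exp D_1^2\to0$. Lemma~\ref{lem:sum} now shows that $\Var(k^{-1/2}\sum_{i=1}^kD_i)\le5\Exp D_1^2+C/b\to0$.
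\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $I$ and $I'$ be disjoint intervals of at most $b$ integers, which may depend on $n$. For fixed $x,y>0$ and fixed functions $f,g$ with $|f(j)|,|g(j)|\le1+j$,
\begin{equation}\label{eq:indep}
\Cov\{f(N_I(x)),g(N_{I'}(y))\}\to0 .
\end{equation}
To see this, suppose that $I$ lies to the left, and remove its last $\ell=\lceil b^{3/4}\rceil$ elements (all of them, if there are fewer). The change in $f(N_I(x))$ is bounded in $L_p$ and is nonzero with probability at most $\ell x/b\to0$, so it tends to zero in $L_2$. After the removal, \eqref{eq:cov} bounds the covariance by $4(1+b)^2\alpha_c(\ell)\le Cb^{-1/4}$.

\smallskip
\textit{Disjoint blocks.} In this case
\[
A_i=\int_0^L\theta e^{-\theta x}N_i(x)\diff x,\qquad B_i=\int_0^L\ind\{N_i(x)=0\}\diff x .
\]
By Lemma~\ref{lem:count} and \eqref{eq:dual}, both integrands have $L_2$ norm at most $C(1+x)^{-p/2}$, which is integrable. Limits of second moments and covariances may thus be taken under the integral signs. By \eqref{eq:indep}, the covariances at lags one and two tend to zero, and Lemma~\ref{lem:sum} takes care of the larger lags. Hence
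\begin{equation}\label{eq:lagzero}
\sigma_n^2=\Var(A_1+B_1)+o(1),\qquad \sum_{i\in\Z}\Cov(B_1,B_i)=\Var B_1+o(1).
\end{equation}
We have $\Exp A_1=\int_0^Lx\diff H(x)\to\theta^{-1}$. By \eqref{eq:exp} and uniform integrability, $\Exp B_1\to\theta^{-1}$ and $\Var B_1\to\theta^{-2}$.

Let $y=\sigma x$ with $0<\sigma<1$. By \eqref{eq:pgf}, the pair $(N_1(x),N_1(y))$ converges weakly to the law with generating function $\Phi$. It is bounded in $L_p$, so the limit has finite second moments and the moments below converge. Since $\Phi(1,0)=e^{-\theta y}$ by \eqref{eq:exp}, we get, with derivatives taken from the left,
\begin{align*}
\Cov\{N_1(x),N_1(y)\}&\to\partial_u\partial_v\log\Phi(1,1)=\theta x\Exp[\zeta_1^{(\sigma)}\zeta_2^{(\sigma)}],\\
\Exp[N_1(x)\ind\{N_1(y)=0\}]&\to\partial_u\Phi(1,0)=\theta xe^{-\theta y}\Exp[\zeta_1^{(\sigma)}\ind(\zeta_2^{(\sigma)}=0)].
\end{align*}
The first left-hand side is symmetric in $x$ and $y$, and the second is zero for $y\ge x$. Substituting $y=\sigma x$ and using $\int_0^\infty x^2e^{-\theta(1+\sigma)x}\diff x=2\theta^{-3}(1+\sigma)^{-3}$, we find
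\[
\Var A_1\to4\int_0^1\frac{\Exp[\zeta_1^{(\sigma)}\zeta_2^{(\sigma)}]}{(1+\sigma)^3}\diff\sigma,\qquad
\Exp[A_1B_1]\to\frac2\theta\int_0^1\frac{\Exp[\zeta_1^{(\sigma)}\ind(\zeta_2^{(\sigma)}=0)]}{(1+\sigma)^3}\diff\sigma .
\]
Thus $\Var(A_1+B_1)=\Var A_1+2\Exp[A_1B_1]-\theta^{-2}+o(1)\to\sigma^2_{\djb}$.

\smallskip
\textit{Sliding blocks.} For either scheme,
\[
\sigma_n^2=\sum_{i\in\Z}\Cov(A_1,A_i)+2\sum_{i\in\Z}\Cov(B_1,A_i)+\sum_{i\in\Z}\Cov(B_1,B_i).
\]
These series, and those below, converge absolutely by \eqref{eq:cov}. The first does not depend on the scheme, and neither does the second. Indeed, $A_i=\sum_{s\in I_i}g_n(U_s)$ with $g_n(u)=\int_0^L\ind(u>1-x/b)\diff H(x)$. By stationarity,
\[
\sum_{i\in\Z}\Cov(\bar Z_t,A_i)=\sum_{s\in\Z}\Cov\{\bar Z_t,g_n(U_s)\}
\]
is the same for all $t$, and in both schemes $B_1$ is an average of variables $\bar Z_t$.

The third series tends to $\theta^{-2}$ for disjoint blocks, by \eqref{eq:lagzero}. So it suffices to show that it tends to $(4\log2-2)\theta^{-2}$ for sliding blocks. There it equals
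\[
\frac1b\sum_{t\in\Z}\Cov(\bar Z_1,\bar Z_{1+t})=2\int_0^\infty\gamma_n(\xi)\diff\xi+O(1/b),\qquad
\gamma_n(\xi)=\Cov(\bar Z_1,\bar Z_{1+\ip{\xi b}}).
\]
We have $|\gamma_n|\le C$, and $|\gamma_n(\xi)|\le Ckb^{-3}(\xi-1)^{-3}$ for $\xi>1$ by \eqref{eq:cov}. Hence the integral over $(1,\infty)$ tends to zero. Now let $0<\xi<1$ and $t=\ip{\xi b}$. For $x\ge y>0$, relations \eqref{eq:dual}, \eqref{eq:indep} and \eqref{eq:exp} give
\begin{align*}
\Prob(Z_1\ge x,\ Z_{1+t}\ge y)&=\Prob\{N_1(x)=0,\ N_{\{b+1,\dots,b+t\}}(y)=0\}\\
&=\Prob(Z_{1:b}\ge x)\,\Prob(Z_{1:t}\ge yt/b)+o(1)\to e^{-\theta(x+\xi y)}.
\end{align*}
For $y\ge x$, splitting after time $t$ instead gives the limit $e^{-\theta(y+\xi x)}$. These probabilities are at most $C(1+x\vee y)^{-p}$, which is integrable on $(0,\infty)^2$. Therefore
\[
\Exp[\bar Z_1\bar Z_{1+t}]\to2\int_0^\infty\!\!\int_y^\infty e^{-\theta(x+\xi y)}\diff x\diff y=\frac2{\theta^2(1+\xi)}.
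\]
By bounded convergence,
\[
2\int_0^1\gamma_n(\xi)\diff\xi\to\frac2{\theta^2}\int_0^1\Big(\frac2{1+\xi}-1\Big)\diff\xi=\frac{4\log2-2}{\theta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Let $r=\lceil\log k\rceil$ and $q=\ip{k/(r+2)}$, and put
\[
S_j=\frac1{\sqrt k}\sum_{i=(j-1)(r+2)+1}^{j(r+2)-2}(W_i-\Exp W_i),\qquad j=1,\dots,q .
\]
These sums leave out $k-qr=o(k)$ indices of $[k]$, whose joint contribution is $o_\Prob(1)$ by Lemma~\ref{lem:sum}. The stretches of time on which $S_j$ and $S_{j+1}$ depend are separated by a block of length $b$. Applying \eqref{eq:cov} successively, to real and imaginary parts, gives
\[
\Big|\Exp\prod_{j=1}^qe^{\mathrm i\lambda S_j}-\prod_{j=1}^q\Exp e^{\mathrm i\lambda S_j}\Big|\le16q\,\alpha_c(b)\le Ckb^{-3}\to0
\]
for every real $\lambda$. We may therefore replace the $S_j$ by independent copies of $S_1$. By the first bound in Lemma~\ref{lem:sum} and $\|W_1\|_p\le C$,
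\[
q\Var S_1=\frac{qr}k\big\{\sigma_n^2+O(1/r+1/b)\big\}\to\lim_n\sigma_n^2,\qquad
q\Exp|S_1|^p\le Cr^pk^{1-p/2}\to0 .
\]
The claim follows from Lyapunov's theorem, or from Chebyshev's inequality if the limiting variance is zero.
\end{proof}

\section{Northrop's estimator -- proof of Theorem~\ref{theo:nor}}\label{sec:nor}

\begin{proof}[Proof of Theorem~\ref{theo:nor}]
By \eqref{eq:max} and $\Exp\hat G_n(L)=L=o(b)$, we have $\max_{t\in\Tc}\hat Z_t\le\hat G_n(L)\le b/2$ with probability tending to one. On this event $0\le\hat Y_t-\hat Z_t\le\hat Z_t^2/b$, because $\hat Y_t=-b\log(1-\hat Z_t/b)$. The variable
\[
Q_n=\frac p2\int_0^\infty\hat G_n(y)(1+y)^{-1-p/2}\diff y
\]
satisfies $\Exp Q_n\le C$. Restricting the integral to $y\ge x$ and using monotonicity shows that $\hat G_n(x)\le Q_n(1+x)^{p/2}$ for all $x\ge0$. On the event above, it follows that
\[
0\le\sqrt k\Big(\frac1{\hat\theta_n^{\No}}-\frac1{\hat\theta_n}\Big)
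\le\frac{\sqrt k}b\,Q_n^2\,\frac1{|\Tc|}\sum_{t\in\Tc}(1+Z_t)^p=O_\Prob(\sqrt k/b)=o_\Prob(1).
\]
Since $\hat\theta_n\to\theta$ in probability by Theorem~\ref{theo:main}, this proves the claim.
\end{proof}

\end{document}
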